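\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\mathcal A}
\newcommand{\Po}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Optimal spectral multipliers under polynomial decay]{Optimal spectral multiplier theorems for operators with polynomial off-diagonal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a self-adjoint operator on a space of homogeneous type of dimension $n$, with $L^p$--$L^2$ off-diagonal bounds that decay like $d(x,y)^{-n-a}$. For every $a>0$ we determine how much smoothness of $F$ guarantees that $F(A)A$ is bounded on $L^p$. The critical index is $n(1/p-1/2)/\min(a,1)$. Restriction type estimates allow this smoothness to be measured in $L^q$, with no loss in the index. Thus the Euclidean index suffices for $a\ge1$. For $a<1$ it does not, even under a Stein--Tomas estimate. We also find the exact worst-case growth of $\|e^{itA}A\|_{p\to p}$, which contains a logarithm when $a=1$, and we prove a H\"ormander type theorem with the same index. In particular, the optimal H\"ormander index for the operators $(-\Delta)^{\alpha/2}+V$, $V\ge0$, is $n/(2\min(\alpha,1))$.
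\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a self-adjoint operator $A$ on $L^2(X)$, where $(X,d,\mu)$ is a metric space with a doubling measure. The spectral theorem attaches to each bounded Borel function $F$ a bounded operator $F(A)$ on $L^2(X)$. A spectral multiplier theorem says how many derivatives of $F$ suffice for boundedness on $L^p(X)$ as well. The model is H\"ormander's theorem \cite{Ho}, and the usual test case is the family of Bochner--Riesz means. Under Gaussian heat kernel bounds on a space of dimension $n$, slightly more than $n|1/p-1/2|$ bounded derivatives suffice. A restriction estimate of Stein--Tomas type allows one to measure them in $L^2$; see \cite{DOS,COSY1}.

Less is known when the kernels decay only like $d(x,y)^{-n-a}$, as they do for fractional Schr\"odinger operators and long range random walks. Hebisch \cite{He} obtained a multiplier theorem in this situation, with a large number of derivatives and a H\"older condition on the heat kernel. The commutator method of Jensen and Nakamura \cite{JN} was used in \cite{DN,BDN,CDFLY} to prove sharp bounds for Schr\"odinger groups, and by Chen, Ouhabaz, Sikora and Yan \cite{COSY2} to prove multiplier theorems for a single bounded operator. This method takes $[n/2]+1$ commutators, and \cite{COSY2,CDFLY} accordingly assume $a>[n/2]+1$. Polynomial bounds for inverses and powers of matrices with polynomial decay are proved in \cite{SS,FSS}. Recently Merz \cite{Me} used an inversion estimate of this kind to prove a H\"ormander theorem for fractional Hardy operators of any order $a\in(0,\min(2,n))$. He requires more than $\lceil 1+2(n+a)/\min(a,1)\rceil+5$ derivatives in $L^2$, and notes that this is probably not optimal.

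\subsection{The main results}
We work with the hypotheses of \cite{COSY2}. Let $1\le p<2$, $\sigma_p=1/p-1/2$ and $a,\tau>0$. Write $V_\tau(x)=\mu(B(x,\tau))$, and let $P_E$ denote multiplication by the indicator function of $E$. The decay condition is
\begin{equation}\label{PVE}\tag{${\rm PVE}^a_{p,2}(\tau)$}
\|P_{B(x,\tau)}V_\tau^{\sigma_p}AP_{B(y,\tau)}\|_{p\to2}\le C\Big(1+\frac{d(x,y)}\tau\Big)^{-n-a},\qquad x,y\in X.
\end{equation}
For $2\le q<\infty$, the restriction type condition on a compact interval $I$ is
\begin{equation}\label{ST}\tag{${\rm ST}^q_{p,2}(\tau)$}
\|F(A)AV_\tau^{\sigma_p}\|_{p\to2}\le C\|F\|_q\qquad\text{whenever }\supp F\subset I.
\end{equation}
For $a>[n/2]+1$, Theorem 3.1 of \cite{COSY2} states that \eqref{PVE} implies $\|F(A)A\|_{p\to p}\le C\|F\|_{H^s}$ for $s>n\sigma_p+1/2$. Theorem 4.1 there states that, if \eqref{ST} also holds, one may use $\|F\|_{W^{s,q}}$ with $s>n\sigma_p+n/(4[a])$.

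It is natural to ask whether the Euclidean condition $s>n\sigma_p$ suffices for every $a>0$. We show that it does if and only if $a\ge1$, and we find the correct index in the remaining range. Put
\begin{equation}\label{eq:index}
s_p=\frac{n\sigma_p}{\min(a,1)},\qquad
\rho(t)=\begin{cases}t^{1/a},&a<1,\\ t\log(et),&a=1,\\ t,&a>1,\end{cases}\qquad t\ge1.
\end{equation}
We prove that, for every $a>0$,
\begin{equation}\label{eq:intro1}
\|F(A)A\|_{p\to p}\le C\|F\|_{W^{s,q}}\qquad\text{if }s>s_p .
\end{equation}
For $q=\infty$ this needs only \eqref{PVE}. For $q<\infty$ it needs \eqref{ST} too, and $F$ must be supported inside $I$. When $a\ne1$ the endpoint Besov norm $B^{s_p}_{q,1}$ is also admissible. See Theorem \ref{th:main}, which contains both results of \cite{COSY2} quoted above. We also prove (Theorem \ref{th:group}) that
\begin{equation}\label{eq:intro2}
\|e^{itA}A\|_{p\to p}\le C\rho(1+|t|)^{n\sigma_p}.
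\end{equation}
For semigroups with polynomial decay, Theorem \ref{th:horm} is a singular integral version of \eqref{eq:intro1}. It has the same index and assumes no regularity of the heat kernel.

These estimates are optimal. For each $n$ and $a$ there is an operator on $\Z^n$ that attains the rate in \eqref{eq:intro2}, logarithm included (Theorem \ref{th:lattice}). So $s_p$ cannot be lowered for $q=\infty$. For $q<\infty$ it cannot be lowered anywhere in the range $(n+1)\sigma_p\ge2/q$, in which the Euclidean Laplacian satisfies the restriction estimate (Theorem \ref{th:STsharp}). We make no claim of optimality for finite $q$ outside that range. The larger index for $a<1$ is already forced by fractional Schr\"odinger operators with non-negative potentials (Theorem \ref{th:frac}).

The proof of \eqref{eq:intro1} uses a single commutator. We conjugate $A$ by a weight that varies at scale $\rho(t)$ and is adapted to the volume growth. This changes $A$ by $O(1/t)$ in norm. Resolvents at distance $1/t$ from the real axis hardly notice such a change, and writing $F$ as a Poisson integral transfers this fact to $F(A)$ without losing the restriction estimate. Conjugation by weights is a standard device (see \cite{Da,JN}), and our use of square integrals of resolvents follows Kato's theory of smooth perturbations \cite{Ka}. The threshold $a=1$ and the length $t^{1/a}$ are known from the light cones for free particles with long range hopping, due to Tran et al.\ \cite{T}. Our examples pass mass through larger and larger balls, as do the state transfer protocols of \cite{T}; time independent protocols are constructed in \cite{Y}.

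\subsection{Notation and assumptions}
Throughout, $X$ is a separable metric space and $\mu$ is a Borel measure, positive and finite on balls, such that $V(x,r)=\mu(B(x,r))$ satisfies
\begin{equation}\label{eq:doubling}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad x\in X,\ r>0,\ \lambda\ge1.
\end{equation}
We write $\lambda B$ for the concentric dilate of a ball $B$, and $\sigma$ for $\sigma_p$. Constants implied by $\lesssim$ and $\approx$ depend on the exponents and on the constants and intervals in the hypotheses, but never on $\tau$. We use the identity $\sigma+1/p'=1/2$ freely.

We set $\|F\|_{W^{s,q}}=\|(I-d^2/d\lambda^2)^{s/2}F\|_q$, and functions in $W^{s,\infty}$, $s>0$, are taken to be continuous. By $F=\sum_{j\ge0}F_j$ we denote a standard Littlewood--Paley decomposition, with $\widehat{F_j}$ supported in $|\xi|\approx2^j$ for $j\ge1$. Thus $\|F\|_{B^s_{q,1}}=\sum_j2^{js}\|F_j\|_q$ and $\|F_j\|_q\lesssim2^{-js}\|F\|_{W^{s,q}}$. Finally, for $r\ge1$ let
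\[
\nu(r)=\begin{cases}r^{1-a},&a<1,\\ \log(er),&a=1,\\1,&a>1,\end{cases}\qquad\quad\omega(r)=\frac{\nu(r)}r .
\]
The function $\omega$ is decreasing, $r^{-a}\le\omega(r)\le1$, and $\rho(1/\omega(r))\approx r$. Moreover, $\sup_{t\ge1}t\,\omega(C\rho(t))\to0$ as $C\to\infty$.

\section{Preliminary results}

\subsection{Partitions and averages}
An \emph{$r$-partition} consists of a maximal family of points $x_i$ with mutual distances at least $r$, together with a partition of $X$ into Borel sets $Q_i\subset B_i:=B(x_i,r)$. The balls $\frac12B_i$ are disjoint, so \eqref{eq:doubling} gives
\begin{equation}\label{eq:count}
\#\{i:d(x_i,y)\le\lambda r\}\lesssim\lambda^n,\qquad y\in X,\ \lambda\ge1 .
\end{equation}
For a ball $B$ define
\[
\Av_B(h)=\Big(\sum_{k\ge0}\frac{2^{-ka}}{\mu(2^kB)}\int_{2^kB}|h|^2\,d\mu\Big)^{1/2}.
\]

\begin{lemma}\label{le:av}
For every $r$-partition and $2\le u\le\infty$,
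\[
\big\|\big(\mu(B_i)^{1/u}\Av_{B_i}(h)\big)_i\big\|_{\ell^u}\lesssim\|h\|_u .
\]
\end{lemma}

\begin{proof}
The case $u=\infty$ is clear. For $u<\infty$, Jensen's inequality gives
\[
\sum_i\mu(B_i)\Av_{B_i}(h)^u\lesssim\sum_k2^{-ka}\int|h(x)|^u\sum_{i:\,x\in2^kB_i}\frac{\mu(B_i)}{\mu(2^kB_i)}\,d\mu(x).
\]
In the inner sum $\mu(2^kB_i)\approx V(x,2^kr)$, and the balls $\frac12B_i$ are disjoint subsets of $B(x,2^{k+1}r)$. So this sum is bounded.
\end{proof}

\subsection{Weighted estimates for operators with polynomial decay}\label{sec:weights}
Let $A$ be self-adjoint and satisfy \eqref{PVE}. Replacing $d$ by $d/\tau$, we assume $\tau=1$. Fix a $1$-partition and write $P_i=P_{Q_i}$, $d_{ij}=d(x_i,x_j)$ and $V=V_1$. Then
\begin{equation}\label{eq:blockp}
\|P_iAP_j\|_{p\to2}\lesssim V(x_i)^{-\sigma}(1+d_{ij})^{-n-a}.
\end{equation}
By H\"older's inequality, $\|P_iAP_j\|_{2\to2}\lesssim(V(x_j)/V(x_i))^\sigma(1+d_{ij})^{-n-a}$. The left side is symmetric in $i,j$, hence
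\begin{equation}\label{eq:block2}
\|P_iAP_j\|_{2\to2}\lesssim(1+d_{ij})^{-n-a}.
\end{equation}
By \eqref{eq:count}, Schur's test and the inclusion $\ell^p\subset\ell^2$, we get
\begin{equation}\label{eq:global}
\|A\|_{2\to2}+\|V^\sigma A\|_{p\to2}\lesssim1 .
\end{equation}

We attach a weight to each ball $B=B(y,R)$ with $R\ge1$. Let $\psi$ be the continuous function that equals $1$ on $[1,8]$, is affine on $[2^k,2^{k+1}]$ for $k\ge3$, and satisfies
\[
\psi(2^k)=2^{ka/2}\big(\mu(2^kB)/\mu(B)\big)^{1/2},\qquad k\ge4 .
\]
It is non-decreasing, and \eqref{eq:doubling} gives
\begin{equation}\label{eq:psi}
\psi'\lesssim\psi,\qquad\psi(\lambda u)\lesssim\lambda^{(n+a)/2}\psi(u)\quad(\lambda,u\ge1).
\end{equation}
Put $u_i=1+d(x_i,y)/R$ and let $w=\psi(u_i)$ on $Q_i$. Then $w\ge1$, and $w^2\approx2^{ka}\mu(2^kB)/\mu(B)$ on $2^kB\setminus2^{k-1}B$. Therefore
\begin{equation}\label{eq:dualw}
\|h/w\|_2\lesssim\mu(B)^{1/2}\Av_B(h).
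\end{equation}
For $T\ge1$ let $w_T=\min(w,T)$.

\begin{lemma}\label{le:comm}
There is a constant $C_1$, independent of $B$ and $T$, such that
\[
\|w_TAw_T^{-1}-A\|_{2\to2}\le C_1\omega(R).
\]
\end{lemma}

\begin{proof}
The function $\min(\psi,T)$ also satisfies \eqref{eq:psi}. Let $w_i$ be the value of $w_T$ on $Q_i$. By \eqref{eq:block2} it suffices to bound the norm on $\ell^2$ of the matrix
\[
e_{ij}=|w_i/w_j-1|\,(1+d_{ij})^{-n-a}.
\]
If $u_i\le4u_j$, then \eqref{eq:psi} gives $|w_i/w_j-1|\lesssim\min(1,d_{ij}/R)$. By \eqref{eq:count} and Schur's test, this part of the matrix has norm at most a constant times
\[
\sum_{k\ge0}\min(1,2^k/R)\,2^{-ka}\lesssim\omega(R).
\]
If $u_i>4u_j$, then $d_{ij}\ge\frac34Ru_i$, and so
\[
e_{ij}\lesssim(u_i/u_j)^{(n+a)/2}(Ru_i)^{-n-a}=R^{-n-a}(u_iu_j)^{-(n+a)/2}.
\]
Since $\sum_iu_i^{-n-a}\lesssim R^n$, this part has Hilbert--Schmidt norm $O(R^{-a})$.
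\end{proof}

\begin{lemma}\label{le:tail}
If $f\in L^2(X)$ is supported in $B$, then
\[
\|Af\|_2\lesssim R^{n\sigma}\mu(B)^{-\sigma}\|f\|_p,\qquad\|(w-1)Af\|_2\lesssim R^{-a}\mu(B)^{-\sigma}\|f\|_p .
\]
\end{lemma}

\begin{proof}
Let $E$ be the union of the $Q_i$ with $u_i\le8$. On $E$ we have $w=1$ and $V^{-1}\lesssim R^n/\mu(B)$. So \eqref{eq:global} gives $\|P_EAf\|_2\lesssim R^{n\sigma}\mu(B)^{-\sigma}\|f\|_p$.

For $k\ge3$ let $E_k$ be the union of the $Q_i$ with $2^k<u_i\le2^{k+1}$. There are $O((2^kR)^n)$ such indices $i$. Each satisfies $V(x_i)^{-1}\lesssim(2^kR)^n/\mu(2^kB)$, and $d_{ij}\ge2^{k-1}R$ whenever $Q_j$ meets $B$. Also $\sum_j\|P_jf\|_p\lesssim R^{n/p'}\|f\|_p$. Hence, by \eqref{eq:blockp},
\begin{align*}
\|P_{E_k}Af\|_2&\lesssim(2^kR)^{n/2+n\sigma-n-a}\mu(2^kB)^{-\sigma}R^{n/p'}\|f\|_p\\
&=2^{-kn/p'}(2^kR)^{-a}\mu(2^kB)^{-\sigma}\|f\|_p .
\end{align*}
On $E_k$ we have $w\lesssim2^{ka/2}2^{kn/p'}(\mu(2^kB)/\mu(B))^\sigma$. Thus
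\[
\|wP_{E_k}Af\|_2\lesssim2^{-ka/2}R^{-a}\mu(B)^{-\sigma}\|f\|_p .
\]
Summing over $k$ proves both estimates.
\end{proof}

\section{Spectral multipliers via polynomial decay and restriction type estimates}

The following theorem is our main result.

\begin{theorem}\label{th:main}
Let $1\le p<2$ and $a,\tau>0$. Let $A$ be a bounded self-adjoint operator on $L^2(X)$ satisfying \eqref{PVE}, and let $F$ be a bounded Borel function. Assume one of the following.
\begin{enumerate}
\item[(i)] $q=\infty$ and $F$ is continuous.
\item[(ii)] $2\le q<\infty$, \eqref{ST} holds on $I=[R_1,R_2]$, and $\supp F\subset[R_1+\gamma,R_2-\gamma]$ for some $\gamma>0$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\|F(A)A\|_{p\to p}\le C\sum_{j\ge0}\rho(2^j)^{n\sigma_p}\|F_j\|_q,
\end{equation}
with $C$ independent of $F$ and $\tau$. In particular, $\|F(A)A\|_{p\to p}\le C_s\|F\|_{W^{s,q}}$ for every $s>s_p$. If $a\ne1$, then also $\|F(A)A\|_{p\to p}\le C\|F\|_{B^{s_p}_{q,1}}$.
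\end{theorem}

The same argument gives the next statement, which is \cite[Theorem 3.4]{COSY2} when $a>[n/2]+1$.

\begin{theorem}\label{th:group}
If $1\le p<2$, $a>0$ and the bounded self-adjoint operator $A$ satisfies \eqref{PVE}, then $\|e^{itA}A\|_{p\to p}\le C\rho(1+|t|)^{n\sigma_p}$ for all $t\in\R$.
\end{theorem}

Both theorems are proved at the end of the section.

\subsection{Preparatory results}
Let $\Po_\eps(\lambda)=\frac1\pi\frac\eps{\lambda^2+\eps^2}$ be the Poisson kernel. For a bounded Borel function $G$ put
\[
G^\sharp=(\Po_\eps*|G|^2)^{1/2}.
\]
For $q\ge2$, Young's inequality gives
\begin{equation}\label{eq:sharp}
\|G^\sharp\|_q\le\|G\|_q,\qquad\|G^\sharp\|_\infty\lesssim\eps^{-1/q}\|G\|_q .
\end{equation}

\begin{lemma}\label{le:poisson}
Let $A$ be a bounded self-adjoint operator on a Hilbert space, and let $W$ be a bounded invertible operator with $\|WAW^{-1}-A\|\le\eps/2$. If $F=\Po_\eps*G$, then
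\[
\|WF(A)W^{-1}g\|\le4\|G^\sharp(A)g\|\qquad\text{for all }g.
\]
\end{lemma}

\begin{proof}
Write $WAW^{-1}=A+E$ and $z=\lambda+i\eps$. We have $A+E-z=(A-z)(I+(A-z)^{-1}E)$ and $\|(A-z)^{-1}E\|\le1/2$. Hence
\[
\|(A+E-z)^{-1}g\|\le2\|(A-z)^{-1}g\|,
\]
and the same holds with $E^*$ in place of $E$. Since $\Po_\eps(u-\lambda)=\frac\eps\pi(u-\bar z)^{-1}(u-z)^{-1}$,
\[
\langle WF(A)W^{-1}g,h\rangle=\frac\eps\pi\int_\R G(\lambda)\big\langle(A+E-z)^{-1}g,(A+E^*-z)^{-1}h\big\rangle\,d\lambda .
\]
By the Cauchy--Schwarz inequality, the modulus of this expression is at most
\[
4\Big(\frac\eps\pi\int|G(\lambda)|^2\|(A-z)^{-1}g\|^2d\lambda\Big)^{1/2}\Big(\frac\eps\pi\int\|(A-z)^{-1}h\|^2d\lambda\Big)^{1/2}.
\]
By the spectral theorem this equals $4\|G^\sharp(A)g\|\,\|h\|$.
\end{proof}

In case (i) of Theorem \ref{th:main} put $\|G\|_*=\|G\|_\infty$. In case (ii) put
\[
\|G\|_*=\|G\|_q+\sup_{\R\setminus I'}|G|,\qquad I'=[R_1+\gamma/2,R_2-\gamma/2].
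\]
Fix $C_0\ge1$ such that $C_1\omega(C_0\rho(t))\le1/(2t)$ for all $t\ge1$.

\begin{proposition}\label{pr:local}
Let $A$ be as in Theorem \ref{th:main}, $0<\eps\le1$, $R=C_0\rho(1/\eps)$ and $F=\Po_\eps*G$. Let $S$ be either the identity or $A(I-A)$. If $f\in L^2(X)$ is supported in a ball $B$ of radius $\tau R$, then for all $h\in L^2(X)$,
\begin{equation}\label{eq:local}
|\langle SF(A)Af,h\rangle|\lesssim R^{n\sigma}\|G\|_*\|f\|_p\,\mu(B)^{1/p'}\Av_B(h).
\end{equation}
Moreover, $\|F(A)A\|_{p\to p}\lesssim R^{n\sigma}\|G\|_*$.
\end{proposition}

\begin{proof}
Assume $\tau=1$ and let $w$ be the weight attached to $B$ in Section \ref{sec:weights}. By Lemma \ref{le:comm}, we may apply Lemma \ref{le:poisson} with $W=w_T$ and $g=w_TAf$. This gives
\[
\|w_TF(A)Af\|_2\le4\|G^\sharp(A)Af\|_2+4\|G^\sharp\|_\infty\|(w-1)Af\|_2 .
\]
Since $R^{-a}\le\omega(R)\lesssim\eps$, Lemma \ref{le:tail} and \eqref{eq:sharp} bound the second term by $C\|G\|_q\,\mu(B)^{-\sigma}\|f\|_p$. We claim that
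\[
\|G^\sharp(A)Af\|_2\lesssim R^{n\sigma}\|G\|_*\,\mu(B)^{-\sigma}\|f\|_p .
\]
In case (i) this follows from Lemma \ref{le:tail}. In case (ii), outside $I$ we have
\[
(G^\sharp)^2\lesssim\sup_{\R\setminus I'}|G|^2+\gamma^{-2}\int_{I'}|G|^2\lesssim\|G\|_*^2,
\]
so Lemma \ref{le:tail} handles the part of $G^\sharp$ outside $I$. By \eqref{ST} and \eqref{eq:sharp}, the part on $I$ contributes at most $C\|G\|_q\|V^{-\sigma}f\|_p$. As $V^{-1}\lesssim R^n/\mu(B)$ on $B$, the claim follows.

By Lemma \ref{le:comm} and \eqref{eq:global}, $\|w_TSw_T^{-1}\|_{2\to2}\lesssim1$. Letting $T\to\infty$, we obtain
\[
\|wSF(A)Af\|_2\lesssim R^{n\sigma}\|G\|_*\,\mu(B)^{-\sigma}\|f\|_p .
\]
Together with \eqref{eq:dualw}, this is \eqref{eq:local}.

For the last assertion, split $f$ according to an $R$-partition, apply \eqref{eq:local} to each piece, and use H\"older's inequality and Lemma \ref{le:av} with $u=p'$. The result is $|\langle F(A)Af,h\rangle|\lesssim R^{n\sigma}\|G\|_*\|f\|_p\|h\|_{p'}$.
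\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:group}}
We have $e^{it\cdot}=\Po_\eps*(e^{\eps|t|}e^{it\cdot})$. So Theorem \ref{th:group} follows from Proposition \ref{pr:local} with $q=\infty$ and $\eps=(1+|t|)^{-1}$.

For Theorem \ref{th:main}, define $G_j$ by $\widehat{G_j}(\xi)=e^{2^{-j}|\xi|}\widehat{F_j}(\xi)$, so that $F_j=\Po_{2^{-j}}*G_j$. For $\chi\in C_c^\infty(\R)$, the function $e^{|\xi|}\chi(\xi)$ is a compactly supported element of $H^1$, so its inverse Fourier transform lies in $L^1\cap L^\infty$. Hence $\|G_j\|_q\lesssim\|F_j\|_q$ and $\|G_0\|_\infty\lesssim\|F\|_q$. For $j\ge1$ we have $G_j=F*2^jk(2^j\cdot)$ with a fixed Schwartz function $k$. In case (ii), the support of $F$ has distance at least $\gamma/2$ from $\R\setminus I'$. In both cases, therefore,
\begin{equation}\label{eq:Gj}
\|G_j\|_*\le C\|F_j\|_q+C_M2^{-jM}\|F\|_q\qquad\text{for every }M.
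\end{equation}
Suppose that the right side of \eqref{eq:main} is finite. Since $\|F\|_q\le\sum_j\|F_j\|_q$, Proposition \ref{pr:local} and \eqref{eq:Gj} give
\[
\sum_j\|F_j(A)A\|_{p\to p}\lesssim\sum_j\rho(2^j)^{n\sigma}\|F_j\|_q .
\]
It remains to identify the sum. In case (i), $\sum F_j$ converges to $F$ uniformly. In case (ii), it converges in $L^q$ and uniformly outside $I$, and \eqref{ST} applies on $I$. In both cases $\sum F_j(A)Af=F(A)Af$ in $L^2(X)$ for every $f\in L^2(X)$ with bounded support. This proves \eqref{eq:main}. \qed

\section{A H\"ormander type theorem for semigroups with polynomial decay}

In this section we remove the support condition on the multiplier, assuming that the hypotheses hold at all scales. Fix a non-zero function $\eta\in C_c^\infty(0,\infty)$.

\begin{theorem}\label{th:horm}
Let $1\le p<2\le q\le\infty$ and $a,m>0$, and let $L$ be a non-negative self-adjoint operator on $L^2(X)$. Suppose that $e^{-\tau^mL}$ satisfies \eqref{PVE} uniformly in $\tau>0$. If $q<\infty$, suppose also that
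\begin{equation}\label{eq:STL}
\|G(\tau^mL)V_\tau^{\sigma_p}\|_{p\to2}\le C\|G\|_q\qquad\text{for all }\tau>0\text{ and }\supp G\subset[1,2].
\end{equation}
Let $F$ be a bounded Borel function on $[0,\infty)$ such that
\begin{equation}\label{eq:horm}
\sup_{t>0}\|\eta F(t\cdot)\|_{W^{s,q}}<\infty
\end{equation}
for some $s>s_p$. Then $F(L)$ is of weak type $(p,p)$ and is bounded on $L^r(X)$ for $p<r<p'$.
\end{theorem}

\begin{remark}\label{re:BR}
By \eqref{eq:doubling} and rescaling, \eqref{eq:STL} extends to every compact subinterval of $(0,\infty)$. So $e^{-\tau^mL}$ satisfies \eqref{ST} on every compact subinterval of $(0,1)$, uniformly in $\tau$. Split $(1-\lambda)_+^\delta$ into a smooth part and a part supported near $\lambda=1$, and apply Theorem \ref{th:main} to each. It follows that the Bochner--Riesz means $(I-L/R)_+^\delta$ are bounded on $L^p(X)$, uniformly in $R$, if $\delta>\max(s_p-1/q,0)$.
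\end{remark}

\begin{proof}[Proof of Theorem \ref{th:horm}]
We follow the Calder\'on--Zygmund scheme of \cite{DM,BK}. By interpolation and duality, only the weak type estimate has to be proved. We normalize $F$ so that $\|F\|_\infty$ and the supremum in \eqref{eq:horm} are at most $1$.

\smallskip\noindent\emph{Decomposition of $F$.} Choose $\varphi\in C_c^\infty(0,\infty)$ with $\sum_{\ell\in\Z}\varphi(2^{m\ell}\lambda)=1$ for $\lambda>0$. Put $\Phi(\lambda)=1-\sum_{\ell<0}\varphi(2^{m\ell}\lambda)$, and let
\[
A_\ell=e^{-2^{m\ell}L},\qquad S_\ell=A_\ell(I-A_\ell).
\]
Then $F(L)\varphi(2^{m\ell}L)=S_\ell H^\ell(A_\ell)A_\ell$, where
\[
H^\ell(u)=\frac{F(-2^{-m\ell}\log u)\,\varphi(-\log u)}{u^2(1-u)} .
\]
The functions $H^\ell$ are supported in a fixed compact subset of $(0,1)$. Their Littlewood--Paley pieces satisfy $\|H^\ell_j\|_q\lesssim2^{-js}$, because $B^s_{q,\infty}$ is stable under smooth cutoffs and changes of variable. Put
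\[
T_{\ell,j}=H^\ell_j(A_\ell)A_\ell,\qquad r_{\ell,j}=2^\ell C_0\rho(2^j).
\]
By Remark \ref{re:BR}, \eqref{eq:local} and \eqref{eq:Gj}, there is $\delta>0$ such that
\begin{equation}\label{eq:pieces}
|\langle T_{\ell,j}f,h\rangle|+|\langle S_\ell T_{\ell,j}f,h\rangle|\lesssim2^{-j\delta}\|f\|_p\,\mu(B)^{1/p'}\Av_B(h)
\end{equation}
whenever $f$ is supported in a ball $B$ of radius $r_{\ell,j}$.

Let $\mathcal M$ be the uncentred maximal operator and $\mathcal M_2h=(\mathcal M|h|^2)^{1/2}$. Then $\Av_B(h)\lesssim\inf_B\mathcal M_2h$. On $L^2(X)$ we have $\Phi(2^{mk}L)=H(A_k)A_k$ for a fixed $H\in C_c^\infty(\R)$. Apply \eqref{eq:local} with $q=\infty$ to the pieces $H_j$, whose norms decay rapidly, and sum over $j$. For $f$ supported in a ball $B$ of radius in $(2^{k-1},2^k]$ we obtain
\begin{equation}\label{eq:smooth}
|\langle\Phi(2^{mk}L)f,h\rangle|\lesssim\|f\|_p\,\mu(B)^{1/p'}\inf_B\mathcal M_2h .
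\end{equation}

\smallskip\noindent\emph{Decomposition of $f$.} Let $f\in L^p\cap L^2$ and $\beta>0$, and put $\Theta=\beta^{-p}\|f\|_p^p$. We must show that $\mu\{|F(L)f|>\beta\}\lesssim\Theta$, which is trivial if $\mu(X)\lesssim\Theta$. Otherwise, the Calder\'on--Zygmund decomposition \cite[Chapter III]{CW} provides balls $B^i$ with bounded overlap and a splitting $f=g+\sum_ib_i$ with the following properties. The functions $g$ and $b_i$ are the restrictions of $f$ to pairwise disjoint sets, $b_i$ is supported in $B^i$, and
\[
|g|\lesssim\beta,\qquad\|b_i\|_p\lesssim\beta\mu(B^i)^{1/p},\qquad\sum_i\mu(B^i)\lesssim\Theta .
\]
Let $B^i$ have centre $z_i$ and radius in $(2^{k_i-1},2^{k_i}]$. The set $\Omega=\bigcup_iB(z_i,2^{k_i+2})$ has measure $O(\Theta)$, and $\|F(L)g\|_2^2\lesssim\beta^2\Theta$. By Chebyshev's inequality, it suffices to prove
\begin{equation}\label{eq:goal}
\Big|\Big\langle F(L)\sum_ib_i,h\Big\rangle\Big|\lesssim\beta\Theta^{1/2}
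\end{equation}
for all $h$ that vanish on $\Omega$ and have $\|h\|_2=1$. By continuity in $L^2$ we may assume that the sum over $i$ is finite. Since $\mathcal M_2$ is of weak type $(2,2)$, Kolmogorov's inequality gives
\begin{equation}\label{eq:kolm}
\sum_i\mu(B^i)\inf_{B^i}\mathcal M_2h'\lesssim\Theta^{1/2}\|h'\|_2,\qquad h'\in L^2(X).
\end{equation}
We write
\[
F(L)b_i=F(L)\Phi(2^{mk_i}L)b_i+\sum_{\ell<k_i}\sum_{j\ge0}S_\ell T_{\ell,j}b_i .
\]
By \eqref{eq:smooth} and \eqref{eq:kolm} with $h'=F(L)^*h$, the first terms contribute $O(\beta\Theta^{1/2})$ to \eqref{eq:goal}. We divide the others into two groups.

\smallskip\noindent\emph{The terms with $r_{\ell,j}\le2^{k_i}$.} Put $r=r_{\ell,j}$ and split $b_i$ according to an $r$-partition $(Q_J,B_J)$. Suppose that $Q_J$ meets $B^i$. If $2^kr<2^{k_i}$, then $2^kB_J\subset\Omega$, where $h$ vanishes. Otherwise $B^i\subset2^{k+2}B_J$. Therefore
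\[
\Av_{B_J}(h)\lesssim(r2^{-k_i})^{a/2}\inf_{B^i}\mathcal M_2h .
\]
The measures of these balls $B_J$ add up to $O(\mu(B^i))$. By \eqref{eq:pieces} and H\"older's inequality,
\[
|\langle S_\ell T_{\ell,j}b_i,h\rangle|\lesssim2^{-j\delta}(r_{\ell,j}2^{-k_i})^{a/2}\beta\mu(B^i)\inf_{B^i}\mathcal M_2h .
\]
Summing over $\ell$, then over $j$, and then over $i$ with \eqref{eq:kolm}, we get $O(\beta\Theta^{1/2})$.

\smallskip\noindent\emph{The terms with $r_{\ell,j}>2^{k_i}$.} Let $f_{\ell,j}$ be the sum of those $b_i$ for which $2^\ell<2^{k_i}<r_{\ell,j}$. For fixed $j$, each $i$ occurs for $O(1+j)$ values of $\ell$. So $\sum_\ell\|f_{\ell,j}\|_p^p\lesssim(1+j)\|f\|_p^p$. Take an $r_{\ell,j}$-partition and put $f_J=P_{Q_J}f_{\ell,j}$. The balls $B^i$ that contribute to $f_J$ lie in $3B_J$, hence $\|f_J\|_p^p\lesssim\beta^p\mu(B_J)$. Consequently
\[
\|f_J\|_p\,\mu(B_J)^{1/p'}\lesssim\beta^{1-p/2}\|f_J\|_p^{p/2}\mu(B_J)^{1/2}.
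\]
By \eqref{eq:pieces}, the Cauchy--Schwarz inequality and Lemma \ref{le:av} with $u=2$,
\[
|\langle T_{\ell,j}f_{\ell,j},S_\ell h\rangle|\lesssim2^{-j\delta}\beta^{1-p/2}\|f_{\ell,j}\|_p^{p/2}\|S_\ell h\|_2 .
\]
The spectral theorem gives $\sum_\ell\|S_\ell h\|_2^2\lesssim1$. So the sum over $\ell$ and $j$ is at most a constant times
\[
\sum_j2^{-j\delta}(1+j)^{1/2}\beta^{1-p/2}\|f\|_p^{p/2}\lesssim\beta\Theta^{1/2}.
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Optimality}

In this section $n$ is a positive integer, and $X$ is $\Z^n$ or $\R^n$. On these spaces the kernel bound
\begin{equation}\label{eq:kernel}
|A(x,y)|\le C(1+|x-y|)^{-n-a}
\end{equation}
implies \eqref{PVE} with $\tau=1$ for all $1\le p<2$.

\begin{theorem}\label{th:lattice}
For every $a>0$ there is a self-adjoint operator $A$ on $\ell^2(\Z^n)$ satisfying \eqref{eq:kernel} such that, for all $1\le p<2$ and $t\ge1$,
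\[
\sup_{|u|\le t}\|e^{iuA}A\|_{p\to p}\approx\rho(t)^{n\sigma_p}.
\]
\end{theorem}

Take $F(\lambda)=e^{iu\lambda}\chi(\lambda)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on the spectrum of $A$. The theorem shows that for $q=\infty$ the weights in \eqref{eq:main} cannot be replaced by $o(\rho(2^j)^{n\sigma_p})$. In particular $s_p$ cannot be lowered.

Now let $q<\infty$. The Stein--Tomas theorem \cite[Chapter IX]{St}, interpolated with Plancherel's theorem, gives on $\R^n$
\begin{equation}\label{eq:STeuc}
\|G(\sqrt{-\Delta})\|_{p\to2}\lesssim\|G\|_q\quad\text{if }\supp G\subset[1,2]\text{ and }(n+1)\sigma_p\ge2/q .
\end{equation}
For $a\ge1$ and such $p,q$, the operator $A=e^\Delta$ shows that $s_p=n\sigma_p$ is optimal. Indeed, by stationary phase, $\|e^{it\Delta}\chi(-\Delta)\|_{p\to p}\approx t^{n\sigma_p}$ for large $t$ and non-zero $\chi\in C_c^\infty(0,\infty)$; see for instance \cite{DN}. The case $a<1$ is settled by the next result.

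\begin{theorem}\label{th:STsharp}
Let $0<a<1$, $1\le p<2\le q<\infty$, $(n+1)\sigma_p\ge2/q$ and $0\le s<s_p$. There is a bounded self-adjoint operator $A$ on $L^2(\R^n)$ that satisfies \eqref{eq:kernel}, satisfies \eqref{ST} with $\tau=1$ on a neighbourhood of $1$, and has the following property. For some sequence $t\to\infty$ there are functions $F^t\in C_c^\infty(\R)$, with supports shrinking to $\{1\}$, such that $\|F^t(A)A\|_{p\to p}/\|F^t\|_{W^{s,q}}\to\infty$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:lattice}}
Here $|x|$ denotes the maximum norm. Fix an integer $R\ge2$, let $D=\{x\in\Z^n:|x|\le R\}$ and $\eps=\omega(R)$, and define a positive function $g$ on $D$ by
\[
g(0)=1,\qquad g(x)^2=\frac{\eps|x|^{1-n}}{\nu(|x|)}\quad(x\ne0).
\]
We have $\sum_{l=1}^R\eps/\nu(l)\approx1$, and $g^2\approx R^{-n}$ for $R/2\le|x|\le R$. Hence
\begin{equation}\label{eq:gnorm}
\|g\|_2\approx1,\qquad\|g\|_p\gtrsim R^{n\sigma}.
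\end{equation}

\begin{lemma}\label{le:flow}
There is a real antisymmetric matrix $K$ on $D$ that satisfies \eqref{eq:kernel}, with a constant independent of $R$, and
\[
(\eps-K)g=\eps\|g\|_2^2\,\delta_0 .
\]
\end{lemma}

\begin{proof}
For each $x\in D\setminus\{0\}$ we send mass $\eps g(x)^2$ from $0$ to $x$ along a random path. Let $\theta=1$ if $a<1$, let $\theta=0$ if $a>1$, and let $\theta$ be uniformly distributed in $[0,1]$ if $a=1$. Put $r_0=1$ and $r_{j+1}=r_j+r_j^\theta$, and let $J$ be the last index with $r_J\le|x|$. For $j\le J$ set
\[
Y_j=\big\{y\in D:\ \big|y-r_jx/|x|\big|\le r_j^\theta/2\big\}.
\]
Then $\#Y_j\approx r_j^{\theta n}$, and $r_j/2\le|y|\le3r_j/2$ on $Y_j$. Given $\theta$, the path is $0,y_0,\dots,y_J,x$, where the points $y_j\in Y_j$ are independent and uniformly distributed. Define
\[
\Phi(y,z)=\sum_{x\ne0}\eps g(x)^2\,\mathbb E\big[\text{number of steps from $y$ to $z$ on the path to $x$}\big]
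\]
and
\[
K(z,y)=\frac{\Phi(y,z)-\Phi(z,y)}{g(y)g(z)} .
\]
Then $g(z)(Kg)(z)$ is the net inflow at $z$. It equals $\eps g(z)^2$ for $z\ne0$, and $-\eps(\|g\|_2^2-1)$ for $z=0$. This is the stated identity.

It remains to prove $\Phi(y,z)\lesssim g(y)g(z)(1+|y-z|)^{-n-a}$. No step ends at $0$. A step from $0$ ends at a point with $|z|=1$, and $\Phi(0,z)\lesssim\eps\le g(0)g(z)$. So let $y,z\ne0$ and $r=|y|$, and fix $\theta$. A step from $y$ to $z$ is possible only if $|z|\approx r$ and $|y-z|\le Cr^\theta$. Only $O(1)$ indices $j$ allow $y\in Y_j$, and they satisfy $r_j\approx r$.

For such an index, $y\in Y_j$ forces the direction $x/|x|$ to lie within $O(r^{\theta-1})$ of $y/r_j$. For each $l\ge r_j$ there are $O((lr^{\theta-1})^{n-1})$ such $x$ with $|x|=l$. Their total mass is therefore $O(\eps r^{(\theta-1)(n-1)})$. For each of them, the event $(y_j,y_{j+1})=(y,z)$ has probability $O(r^{-2\theta n})$. So these steps contribute $O(\eps r^{1-n}r^{-\theta(n+1)})$. The final step of the path to $z$ contributes $O(\eps g(z)^2r^{-\theta n})$. This obeys the same bound, since $\eps\le\omega(|z|)$ gives $g(z)^2\lesssim r^{-n}\le r^{1-n-\theta}$.

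As $g(y)g(z)\approx\eps r^{1-n}/\nu(r)$, we conclude that
\[
\frac{\Phi(y,z)}{g(y)g(z)}\lesssim\nu(r)\,\mathbb E\big[r^{-\theta(n+1)}\mathbf 1_{\{|y-z|\le Cr^\theta\}}\big].
\]
If $a<1$, the right side is $r^{-n-a}\mathbf 1_{\{|y-z|\le Cr\}}$. If $a>1$, it is $\mathbf 1_{\{|y-z|\le C\}}$. If $a=1$, integration in $\theta$ bounds the expectation by $C(1+|y-z|)^{-n-1}/\log(er)$. In each case we get $O((1+|y-z|)^{-n-a})$.
\end{proof}

Now place the matrices of Lemma \ref{le:flow} for $R=2,4,8,\dots$ on disjoint translates of their cubes, and let $K$ denote their direct sum, extended by zero. Put $A=I+icK$, where $c>0$ is so small that the absolute row sums of $cK$ are at most $1/2$. Then $A$ is self-adjoint, satisfies \eqref{eq:kernel}, and is invertible on $\ell^p$. Also $e^{-iuA}=e^{-iu}e^{cuK}$. So it suffices to prove that $N(t)=\sup_{|u|\le t}\|e^{uK}\|_{p\to p}$ is comparable to $\rho(t)^{n\sigma}$.

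The upper bound is Theorem \ref{th:group}. For the lower bound, Lemma \ref{le:flow} gives, on each cube,
\[
g=\eps\|g\|_2^2\int_0^\infty e^{-\eps u}e^{uK}\delta_0\,du .
\]
We use \eqref{eq:gnorm}, the upper bound, and $\rho(u/\eps)\le\rho(u)\rho(1/\eps)\lesssim\rho(u)R$ for $u\ge1$. For every $T\ge1$ they give
\[
R^{n\sigma}\lesssim\int_0^\infty e^{-u}N(u/\eps)\,du\le N(T/\eps)+CR^{n\sigma}\int_T^\infty e^{-u}\rho(u)^{n\sigma}\,du .
\]
For a large fixed $T$ we obtain $N(T/\omega(R))\gtrsim R^{n\sigma}$ for all dyadic $R$. Since $N$ is non-decreasing and $N\ge1$, it follows that $N(t)\gtrsim\rho(t)^{n\sigma}$ for all $t\ge1$. \qed

\subsection{Proof of Theorem \ref{th:STsharp}}
We conjugate a Fourier multiplier by a unitary operator that moves a few widely spread functions to much smaller scales.

\smallskip\noindent\emph{Parameters.} The assumption on $p,q$ implies $n\sigma\ge1/q$. Choose $b\in(a,1)$ with $n\sigma/b>s$. Next choose $\theta_0$ slightly larger than $1/(qn\sigma)$, and an arithmetic progression $\theta_0<\dots<\theta_N=1/b$ so fine that
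\begin{equation}\label{eq:param}
\tfrac n2(\theta_1-\theta_0)\le1-a/b,\qquad n\sigma(\theta_{N-1}-\theta_0)>s-1/q .
\end{equation}
For $t>1$ put $r_k=t^{\theta_k}$. The first inequality in \eqref{eq:param} gives
\begin{equation}\label{eq:link}
t^{-1}(r_jr_k)^{-n/2}\le r_k^{-n-a}\qquad\text{for }j\in\{k-1,k\}.
\end{equation}
Let $\Lambda=(-\Delta)^{b/2}$ and $\delta=n\sigma/b-1/q>0$. By \eqref{eq:STeuc}, scaling and dyadic summation,
\begin{equation}\label{eq:low}
\|G(\Lambda)\|_{p\to2}\lesssim\lambda^\delta\|G\|_q\qquad\text{if }\supp G\subset[0,\lambda].
\end{equation}

\smallskip\noindent\emph{The operator.} Choose $\psi$ with $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$ such that the translates $\psi_j=\psi(\cdot-je_1)$, $j\in\Z$, are orthonormal. For example, take the tensor product of the Meyer wavelet and a band-limited Schwartz function. Choose $v$ with $\|v\|_2=1$, $\widehat v\in C_c^\infty(\R^n\setminus\{0\})$ and $\supp\widehat v\cap\supp\widehat\psi=\emptyset$. Let $\Gamma$ be a compact annulus about $0$, not containing $0$, that contains both supports. The Gram--Schmidt process applied to $v,\Lambda v,\Lambda^2v,\dots$ gives orthonormal Schwartz functions $v_k=\pi_k(\Lambda)v$, where the $\pi_k$ are polynomials, $v_0=v$, and
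\begin{equation}\label{eq:jacobi}
\Lambda v_k\in\operatorname{span}(v_{k-1},v_k,v_{k+1}).
\end{equation}

Let $t$ run through a sequence that increases so fast that the annuli $r_k^{-1}\Gamma$, for all $t$ and $k$, are pairwise disjoint and lie in $\{|\xi|\le1/2\}$. Write $f^{(r)}=r^{-n/2}f(\cdot/r)$. For each $t$ define
\[
e_{k,j}=\psi_j^{(r_k)}\quad(0\le k<N,\ j\ge0),\qquad c_j=\begin{cases}v_j^{(r_N)},&0\le j<N,\\ \psi_j^{(r_N)},&j\ge N,\end{cases}
\]
and put $u_k=e_{k,0}$. All these functions, for all $t$, form an orthonormal system. Let $U$ be the unitary operator that permutes them by
\[
e_{k,j}\mapsto e_{k,j+1},\qquad c_j\mapsto c_{j-N}\quad(j\ge N),\qquad c_k\mapsto u_k\quad(k<N),
\]
and is the identity on their orthogonal complement. Let $A_0$ be the Fourier multiplier with symbol $(1-|\xi|^b)\chi(|\xi|)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. We set
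\[
A=UA_0U^*.
\]

\smallskip\noindent\emph{The kernel bound.} Write $(f\otimes g)h=\langle h,g\rangle f$. Then $U=U_0+\sum_tZ$ and $U_0=I+\sum_t\sum_{k=0}^ND_k$, where $Z=\sum_{k<N}u_k\otimes c_k$ and
\[
D_k=\sum_{j\ge0}(e_{k,j+1}-e_{k,j})\otimes e_{k,j}\quad(k<N),\qquad D_N=\sum_{j\ge N}c_{j-N}\otimes c_j-\sum_{j\ge0}c_j\otimes c_j .
\]
The operator $D_k$ acts on the frequencies in $r_k^{-1}\Gamma$. It is a dilate of a fixed operator with rapidly decaying kernel, and so is $r_k^b\Lambda D_k$. In particular the $D_k$ are uniformly bounded on all Lebesgue spaces.

The operator $U$ is the identity on the frequencies $|\xi|>1/2$, and $A_0=I-\Lambda$ on the others. As the annuli are disjoint,
\[
A_0-A=\sum_t\Big[\sum_k\big(D_k\Lambda+\Lambda D_k^*+D_k\Lambda D_k^*\big)+Z\Lambda Z^*+U_0\Lambda Z^*+Z\Lambda U_0^*\Big].
\]
Since $b>a$, the terms containing $D_k$ have kernels bounded by a constant times
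\begin{equation}\label{eq:scale}
r_k^{-n-a}(1+|x-y|/r_k)^{-n-1}.
\end{equation}
For the other terms, note that $\Lambda c_k=t^{-1}(\Lambda v_k)^{(r_N)}$ for $k<N$. Moreover, $U_0c_j=0$ for $j<N$, and $U_0$ fixes $v_N^{(r_N)}$. By \eqref{eq:jacobi}, $Z\Lambda Z^*$ is a fixed linear combination of the operators $t^{-1}u_j\otimes u_k$ with $|j-k|\le1$, and $U_0\Lambda Z^*$ is a fixed multiple of $t^{-1}v_N^{(r_N)}\otimes u_{N-1}$. By \eqref{eq:link}, each of these operators and its adjoint has a kernel bounded as in \eqref{eq:scale}, with the larger of the two scales. The scales are lacunary and $a<1$, so the sum of all the bounds \eqref{eq:scale} is $O((1+|x-y|)^{-n-a})$. The kernel of $A_0$ is $O((1+|x-y|)^{-n-b})$. Thus \eqref{eq:kernel} holds.

\smallskip\noindent\emph{The restriction estimate.} Let $\supp F\subset[1-2^{-b},2]$ and put $G(\lambda)=(1-\lambda)F(1-\lambda)$. The symbol of $A_0$ is smaller than $1-2^{-b}$ for $|\xi|>1/2$, so
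\begin{equation}\label{eq:FA}
F(A)A=UG(\Lambda)U^*.
\end{equation}
By \eqref{eq:low} and scaling,
\[
\|G(\Lambda)D_k^*f\|_2\lesssim r_k^{-b\delta}\|G\|_q\|f\|_p,\qquad\|G(\Lambda)c_k\|_2\lesssim t^{1/q}\|G\|_q\quad(k<N).
\]
Also $|\langle f,u_k\rangle|\lesssim r_0^{-n\sigma}\|f\|_p$. Hence
\[
\|F(A)Af\|_2\lesssim\Big(1+\sum_t\big(r_0^{-b\delta}+t^{1/q}r_0^{-n\sigma}\big)\Big)\|F\|_q\|f\|_p .
\]
The series converges because $n\sigma\theta_0>1/q$. This is \eqref{ST}.

\smallskip\noindent\emph{The lower bound.} Take $\Psi\in C_c^\infty(\R)$ equal to $\pi_{N-1}$ on $\{|\xi|^b:\xi\in\Gamma\}$. For large $t$ put $F^t(\lambda)=\Psi(t(1-\lambda))/\lambda$. Then $\|F^t\|_{W^{s,q}}\lesssim t^{s-1/q}$, and \eqref{eq:FA} gives
\[
F^t(A)Au_0=U\Psi(t\Lambda)c_0=Uc_{N-1}=u_{N-1}.
\]
Therefore $\|F^t(A)A\|_{p\to p}\ge(r_{N-1}/r_0)^{n\sigma}$. The second inequality in \eqref{eq:param} finishes the proof. \qed

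\section{Applications}

\subsection{Symmetric Markov chains}
We begin with the setting of \cite[Section 5.1]{COSY2}, now with an arbitrary rate of decay.

\begin{coro}\label{co:markov}
Let $a,m>0$, and let $A$ be a bounded self-adjoint operator whose powers have kernels satisfying
\[
|A^k(x,y)|\le\frac C{V(x,k^{1/m})}\Big(1+\frac{d(x,y)}{k^{1/m}}\Big)^{-n-a},\qquad k\ge1 .
\]
If $1\le p<2$, $s>s_p$ and $\supp F\subset[-1/2,1/2]$, then
\[
\sup_{t\ge1}\|F(t(I-A))\|_{p\to p}\le C\|F\|_{W^{s,\infty}}.
\]
\end{coro}

\begin{proof}
By symmetry we may replace $V(x,k^{1/m})$ by the larger of $V(x,k^{1/m})$ and $V(y,k^{1/m})$. So $A^k$ satisfies \eqref{PVE} with $\tau=k^{1/m}$, uniformly in $k$. Choose an odd $k\in[t/3,t]$. Then $F(t(I-A))=H(A^k)A^k$, where $H(u)=F(t(1-u^{1/k}))/u$ is supported in $[1/2,e^{1/2}]$. The maps $u\mapsto t(1-u^{1/k})$ are diffeomorphisms of a neighbourhood of this interval onto their images, with bounds uniform in $t$. Hence $\|H_j\|_\infty\lesssim2^{-js}\|F\|_{W^{s,\infty}}$, and Theorem \ref{th:main} applies.
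\end{proof}

By \cite{BL}, the hypothesis holds with $a=m=\alpha$ for random walks on $\Z^n$ with symmetric conductances comparable to $|x-y|^{-n-\alpha}$, $0<\alpha<2$.

\subsection{Fractional Schr\"odinger operators}
Let $0<\alpha<2$ and $0\le V\in L^1_{\rm loc}(\R^n)$, and let $L_V=(-\Delta)^{\alpha/2}+V$ be the form sum. The results of \cite{COSY2} cover these operators when $n=1$ and $\alpha>1$.

\begin{theorem}\label{th:frac}
{\rm(i)} Let $F$ be bounded and satisfy \eqref{eq:horm} with $q=\infty$. If $1<p<\infty$ and $s>n|1/p-1/2|/\min(\alpha,1)$, then $F(L_V)$ is bounded on $L^p(\R^n)$. If $s>n/(2\min(\alpha,1))$, then $F(L_V)$ is of weak type $(1,1)$.

{\rm(ii)} For each $\alpha\in(0,2)$ there is a locally bounded $V\ge0$ such that the estimate
\[
\|F(L_V)\|_{p\to p}\le C\|F\|_{W^{s,\infty}},\qquad F\in C_c^\infty(1/2,2),
\]
fails whenever $1\le p\le\infty$ and $0\le s<n|1/p-1/2|/\min(\alpha,1)$.
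\end{theorem}

\begin{proof}
By the Feynman--Kac formula,
\[
0\le e^{-tL_V}(x,y)\le e^{-tL_0}(x,y)\lesssim t^{-n/\alpha}\big(1+t^{-1/\alpha}|x-y|\big)^{-n-\alpha}.
\]
So Theorem \ref{th:horm} applies with $a=m=\alpha$, $q=\infty$ and any exponent in $[1,2)$. Using the exponent $1$, or an exponent slightly below $\min(p,p')$, we obtain (i).

In (ii) we may assume $p<2$, by duality. If $\alpha\ge1$, take $V=0$ and $F(\lambda)=e^{it\lambda^{2/\alpha}}\chi(\lambda)$, and use the stationary phase estimate recalled in Section 5. From now on let $\alpha<1$.

\smallskip\noindent\emph{Step 1: a chain of wells.} Fix $N\ge1$ and $\theta_0\in(0,1/\alpha)$, and define $\theta_k$ by
\[
(n/2+\alpha)\theta_{k+1}=1+n\theta_k/2 .
\]
This sequence increases strictly, and $1/\alpha-\theta_k=(n/(n+2\alpha))^k(1/\alpha-\theta_0)$. For large $t$ put $r_k=t^{\theta_k}$, so that
\begin{equation}\label{eq:rk}
r_k^{n/2}r_{k+1}^{-n/2-\alpha}=t^{-1}.
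\end{equation}
The balls $B_k=B(2r_ke_1,r_k)$, $0\le k\le N$, have disjoint closures. Let $\Omega$ be their union.

The Dirichlet fractional Laplacian of the unit ball has discrete spectrum. Its lowest eigenvalue $\lambda_1$ is simple, with a bounded positive normalized eigenfunction $\phi$. Let $\phi_k$ be the $L^2$-normalized copy of $\phi$ on $B_k$. On $B_k$ put $V=1-\lambda_1r_k^{-\alpha}$, which is positive for large $t$. Let $L_\Omega$ be the operator on $L^2(\Omega)$ given by the form of $(-\Delta)^{\alpha/2}+V$ on the functions in $H^{\alpha/2}$ that vanish outside $\Omega$. Then
\[
L_\Omega=\bigoplus_kL^{(k)}-Z .
\]
Here $L^{(k)}$ is the corresponding operator on $B_k$. The operator $Z$ has kernel $c_{n,\alpha}|x-y|^{-n-\alpha}$, with $c_{n,\alpha}>0$, when $x$ and $y$ lie in different balls, and kernel $0$ otherwise. We have $L^{(k)}\phi_k=\phi_k$, and $L^{(k)}\ge1+cr_k^{-\alpha}$ on the orthogonal complement of $\phi_k$.

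By \eqref{eq:rk}, for $j<k$,
\[
t\|P_{B_k}ZP_{B_j}\|_{2\to2}\lesssim t\,r_j^{n/2}r_k^{-n/2-\alpha}=(r_j/r_{k-1})^{n/2}.
\]
Furthermore, as $t\to\infty$,
\[
t\langle Z\phi_k,\phi_{k+1}\rangle\to\beta:=c_{n,\alpha}\int\phi\cdot\int\phi(x)|x+2e_1|^{-n-\alpha}dx>0 .
\]
Let $\Pi$ be the orthogonal projection onto the span of the $\phi_k$. We have shown that $tZ$ stays bounded, and that the matrix of $t\Pi Z\Pi$ tends to $\beta J$, where $J$ is the adjacency matrix of the path $0,1,\dots,N$. The operator $t(\bigoplus L^{(k)}-1)$ vanishes on the range of $\Pi$. On the orthogonal complement it is at least $ctr_N^{-\alpha}$, which tends to infinity. The Schur complement formula therefore gives
\[
\big\|(t(L_\Omega-1)\pm i)^{-1}-(-\beta J\pm i)^{-1}\Pi\big\|_{2\to2}\to0 .
\]
By the Stone--Weierstrass theorem, $\|\Psi(t(L_\Omega-1))-\Psi(-\beta J)\Pi\|_{2\to2}\to0$ for every $\Psi\in C_c^\infty(\R)$. Choose $\Psi(\lambda)=\lambda^N$ on the spectrum of $-\beta J$, and put $F^t(\lambda)=\Psi(t(\lambda-1))$. The $(N,0)$ entry of $J^N$ is $1$, so for large $t$
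\begin{equation}\label{eq:element}
|\langle F^t(L_\Omega)\phi_0,\phi_N\rangle|>\beta^N/2 .
\end{equation}

\smallskip\noindent\emph{Step 2: finite potentials.} Fix such a $t$, and extend $V$ by a constant $M$ outside $\Omega$. By monotone convergence of forms \cite{Si}, $F^t(L_V)\to F^t(L_\Omega)\oplus0$ strongly as $M\to\infty$. So \eqref{eq:element} holds for $L_V$ once $M$ is large.

The inequality persists for every locally bounded $V'\ge0$ that agrees with this $V$ on a sufficiently large ball $B$ about the origin. Indeed, let $L_0^B$ be the Dirichlet fractional Laplacian of $B$. For $u>0$ the Feynman--Kac formula gives
\[
|(e^{-uL_V}-e^{-uL_{V'}})\phi_0|\le(e^{-uL_0}-e^{-uL_0^B})\phi_0 .
\]
The right side does not depend on $V'$, and it tends to $0$ in $L^2$ as $B$ increases to $\R^n$. Since $F^t$ is a uniform limit on $[0,\infty)$ of polynomials in $e^{-\lambda}$, the assertion follows. As $\|\phi_0\|_p\|\phi_N\|_{p'}\lesssim(r_0/r_N)^{n\sigma}$, we get for all such $V'$
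\[
\|F^t(L_{V'})\|_{p\to p}\gtrsim\beta^Nt^{n\sigma(\theta_N-\theta_0)}.
\]
On the other hand, $\|F^t\|_{W^{s,\infty}}\le C_\Psi t^s$ for $0\le s\le n/(2\alpha)$, where the constant may be taken to depend on $s$ only through a factor independent of $\Psi$.

\smallskip\noindent\emph{Step 3: a single potential.} For each $N$ take $\theta_0=1/N$. Then $\theta_N-\theta_0\to1/\alpha$. Choose $t=t_N\ge N$ so large that $F^t\in C_c^\infty(1/2,2)$ and $\beta^{-N}+C_\Psi\le t^{1/N}$. Translate the large balls $B$ of Step 2 so that they are pairwise disjoint and go to infinity. Let $V$ equal the translated potentials on these balls and $0$ elsewhere. Then
\[
\frac{\|F^{t_N}(L_V)\|_{p\to p}}{\|F^{t_N}\|_{W^{s,\infty}}}\ge t_N^{\,n\sigma/\alpha-s-o(1)},
\]
which tends to infinity if $s<n\sigma/\alpha$.
\end{proof}

\subsection{Fractional Hardy operators}
Let $0<\alpha<\min(2,n)$ and $L=(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$, where $\kappa$ is positive and at most the sharp constant in Hardy's inequality. By \cite{BGJP}, there is $\delta=\delta(\kappa)\in(0,(n-\alpha)/2]$ such that
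\[
e^{-tL}(x,y)\approx\Big(1+\frac{t^{1/\alpha}}{|x|}\Big)^\delta\Big(1+\frac{t^{1/\alpha}}{|y|}\Big)^\delta t^{-n/\alpha}\Big(1+\frac{|x-y|}{t^{1/\alpha}}\Big)^{-n-\alpha}.
\]
If $n/(n-\delta)<p<2$, then $|x|^{-\delta}$ is locally in $L^2\cap L^{p'}$. By H\"older's inequality and scaling, $e^{-\tau^\alpha L}$ satisfies \eqref{PVE} with $a=\alpha$, uniformly in $\tau$. Theorem \ref{th:horm} yields the following.

\begin{coro}
Let $n/(n-\delta)<p<n/\delta$. If $F$ is bounded and satisfies \eqref{eq:horm} with $q=\infty$ and $s>n|1/p-1/2|/\min(\alpha,1)$, then $F(L)$ is bounded on $L^p(\R^n)$.
\end{coro}

By Sobolev embedding, any number of derivatives in $L^2$ greater than $n|1/p-1/2|/\min(\alpha,1)+1/2$ is enough. This replaces the bound $\lceil1+2(n+\alpha)/\min(\alpha,1)\rceil+5$ of \cite[Theorem 1.1]{Me}, in the same range of $p$. We do not claim that our index is optimal for this particular operator.

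\begin{thebibliography}{99}

\bibitem{BL} R. F. Bass and D. A. Levin, Transition probabilities for symmetric jump processes, \emph{Trans. Amer. Math. Soc.} 354 (2002).

\bibitem{BK} S. Blunck and P. C. Kunstmann, Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus, \emph{Rev. Mat. Iberoam.} 19 (2003).

\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski and D. Pilarczyk, Fractional Laplacian with Hardy potential, \emph{Comm. Partial Differential Equations} 44 (2019).

\bibitem{BDN} T. A. Bui, P. D'Ancona and F. Nicola, Sharp $L^p$ estimates for Schr\"odinger groups on spaces of homogeneous type, \emph{Rev. Mat. Iberoam.} 36 (2020).

\bibitem{CDFLY} P. Chen, X. T. Duong, Z. Fan, J. Li and L. Yan, The Schr\"odinger equation in $L^p$ spaces for operators with heat kernel satisfying Poisson type bounds, arXiv:2007.01469.

\bibitem{COSY1} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means, \emph{J. Anal. Math.} 129 (2016).

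\bibitem{COSY2} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, Sharp spectral multipliers without semigroup framework and application to random walks, arXiv:1902.11002.

\bibitem{CW} R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{DN} P. D'Ancona and F. Nicola, Sharp $L^p$ estimates for Schr\"odinger groups, \emph{Rev. Mat. Iberoam.} 32 (2016).

\bibitem{Da} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{DM} X. T. Duong and A. McIntosh, Singular integral operators with non-smooth kernels on irregular domains, \emph{Rev. Mat. Iberoam.} 15 (1999).

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, Plancherel-type estimates and sharp spectral multipliers, \emph{J. Funct. Anal.} 196 (2002).

\bibitem{FSS} Q. Fang, C. E. Shin and Q. Sun, Polynomial control on weighted stability bounds and inversion norms of localized matrices on simple graphs, arXiv:1909.08409.

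\bibitem{He} W. Hebisch, Functional calculus for slowly decaying kernels, preprint, 1995.

\bibitem{Ho} L. H\"ormander, Estimates for translation invariant operators in $L^p$ spaces, \emph{Acta Math.} 104 (1960).

\bibitem{JN} A. Jensen and S. Nakamura, $L^p$-mapping properties of functions of Schr\"odinger operators and their applications to scattering theory, \emph{J. Math. Soc. Japan} 47 (1995).

\bibitem{Ka} T. Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} 162 (1966).

\bibitem{Me} K. Merz, A H\"ormander spectral multiplier theorem for fractional Hardy operators, arXiv:2610.31532.

\bibitem{SS} C. E. Shin and Q. Sun, Polynomial control on stability, inversion and powers of matrices on simple graphs, arXiv:1705.07385.

\bibitem{Si} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \emph{J. Funct. Anal.} 28 (1978).

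\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{T} M. C. Tran, C.-F. Chen, A. Ehrenberg, A. Y. Guo, A. Deshpande, Y. Hong, Z.-X. Gong, A. V. Gorshkov and A. Lucas, Hierarchy of linear light cones with long-range interactions, arXiv:2001.11509.

\bibitem{Y} D. Yuan, C. Yin, T. C. Mooney, C. L. Baldwin, A. M. Childs and A. V. Gorshkov, Time independence does not limit information flow. I. The free-particle case, arXiv:2505.18249.

\end{thebibliography}

\end{document}
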